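# The Pioneer anomaly: optimal limits on the nonlinearity of the thermal recoil force

Claude

*Autonomous unpublished manuscript*

## Abstract

The anomalous acceleration of Pioneers 10 and 11 is now attributed to the recoil of waste heat. In navigation this force is represented as a sum of telemetered powers with constant coefficients. That representation cannot be exact in general, because conduction and radiation depend differently on temperature. Its error has so far been assessed only by simulating particular designs. In this paper we derive limits that hold for every design in the usual class of thermal networks. The leading omitted term is an offset, which a Doppler fit would read as a constant acceleration. We bound it by a measure of conductive dissipation and show that the bound is optimal for every size of the offset. We then obtain limits that require only the range of on-board temperatures. For a narrow range, the worst-case offset grows as the square root of the range, with the optimal coefficient 3/8. For bodies without radiative exchange we find an optimal fourth-power law that requires no temperatures at all. Under stated assumptions, the offset due to the Pioneer 10 compartment is at most 7% of the anomaly if its walls have constant effective emissivities. If the blankets may conduct, the worst case lies between 21% and 25%. We close with implications for missions such as New Horizons.

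## 1 Introduction

### 1.1 The Pioneer anomaly

Doppler tracking of Pioneers 10 and 11 revealed an unmodeled, roughly sunward acceleration [1] of

$$a_P=(8.74\pm1.33)\times10^{-10}\ {\rm m/s^2}.\tag{1}$$

Longer data arcs later indicated that it decreases with time [2], as a force of thermal origin should.

### 1.2 Telemetry and the recoil force

Toth and Turyshev [3] used recovered telemetry to reconstruct the heat generated on board, and proposed that such records be used to calibrate spacecraft navigation. They divided the electrical heat among the louvers and walls in fixed proportions, set by areas and emissivities. This is exact when all the emitting parts share one temperature.

A real spacecraft is not isothermal. As its power declines, conduction gains on radiation and the proportions shift. We determine how large the resulting error in the force can be.

## 2 Efforts to model the recoil force

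### 2.1 The linear law

Scheffer [4] argued early on that waste heat could explain the anomaly. Toth and Turyshev [5] later wrote the force along the spin axis as

$$F=\frac1c\sum_k\xi_kB_k,\tag{2}$$

where $B_k$ are the source powers and the $\xi_k$ are expected to be constant. They pointed out that the $\xi_k$ can be fitted to Doppler data even when no thermal model exists. They left the error of (2) to be found numerically.

Detailed thermal models followed [6–9]. Turyshev et al. [8] found that (2) reproduces their 3,700-node model with an RMS error of 0.78 W in $cF$. They concluded that no significant anomaly remains. A test of this kind applies to the design that was simulated. We know of no earlier error bound for (2) that is independent of the design.

### 2.2 Related methods

Gaite [10] established existence, uniqueness and stability of the steady state for nonlinear spacecraft networks. The adjoint equation that we use is a standard tool of sensitivity analysis.

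Three further ideas are borrowed. The logarithmic test function is that of Donsker and Varadhan [11]. Bounding each link by its dissipation parallels work on currents and response in Markov networks [12, 13]. The construction of Sect. 5.1 is modeled on the ideal cascade of isotope separation [14]. To our knowledge, the limits in Sect. 4 and their optimality are new.

## 3 The spacecraft as a thermal network

### 3.1 Heat balance

Consider a finite connected network of nodes in a steady state, at temperatures $T_i>0$. Node $i$ receives power $B_i\ge0$, and $P=\sum_iB_i>0$. It emits $W_i=E_iT_i^4$ to space, where $E_i\ge0$ is a constant.

A link $\ell$ between nodes $i$ and $j$ carries the heat $g_\ell(T_i)-g_\ell(T_j)$, where $g_\ell$ is smooth and $g_\ell'>0$. Thus

$$\sum_{\ell=(i,j)}\big[g_\ell(T_i)-g_\ell(T_j)\big]+W_i=B_i,\tag{3}$$

with the sum taken over the links at node $i$. In sums over all links we orient each from its warmer end $i$ to its colder end $j$, and denote its heat flow by $J_\ell\ge0$. We also define

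$$b_\ell(T)=\tfrac14Tg_\ell'(T),\qquad n_\ell(T)=\frac{d\ln b_\ell}{d\ln T}.\tag{4}$$

A constant conductance has $n=1$, and gray radiative exchange has $n=4$. A conductivity $k(T)$ gives $n=1+d\ln k/d\ln T$. We call a network *standard* if it contains only constant conductances and gray radiative links.

Radiation from node $i$ that reaches space, after any number of reflections, produces the axial force $\eta_iW_i/c$. The efficiencies $\eta_i\in[-1,1]$ are constants fixed by the geometry and the optical properties. The total force is

$$F=\frac1c\sum_i\eta_iW_i.\tag{5}$$

### 3.2 The offset

Expanding about an operating point $B^*$, with $\xi_k=c\,\partial F/\partial B_k$ evaluated there, gives

$$F=F_0+\frac1c\sum_k\xi_kB_k+O(|B-B^*|^2).\tag{6}$$

The offset $F_0$ is absent from (2). On a tracking arc over which the powers change little, it acts as a constant force.

To describe it, we introduce the mean and marginal shares of the emitted heat,

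$$\pi_i=\frac{W_i}{P},\qquad \hat\pi_i=\frac1P\sum_kB_k\frac{\partial W_i}{\partial B_k}.$$

We write $\langle f\rangle=\sum_i\pi_if_i$ and $\langle f\rangle_{\rm m}=\sum_i\hat\pi_if_i$. Then

$$F_0=\frac{DP}{c},\qquad D=\langle\eta\rangle-\langle\eta\rangle_{\rm m}.\tag{7}$$

The same number measures the drift of the overall efficiency $\langle\eta\rangle=cF/P$. If all powers are multiplied by $\lambda$, then

$$\frac{d\langle\eta\rangle}{d\ln\lambda}=-D.\tag{8}$$

### 3.3 Response to the heat inputs

With $e_i=4\,\delta\ln T_i$, the linearization of (3) is

$$\sum_{\ell=(i,j)}\big[b_\ell(T_i)e_i-b_\ell(T_j)e_j\big]+W_ie_i=\delta B_i.\tag{9}$$

For given numbers $f_i$, let $v$ solve the transposed system

$$\sum_{\ell=(i,j)}b_\ell(T_i)(v_i-v_j)+W_i(v_i-f_i)=0.\tag{10}$$

Each $v_i$ is a weighted average of its neighbors and of $f_i$. The network is connected and some $W_i$ is positive, so the maximum principle gives $\min f\le v_i\le\max f$. Hence both systems are nonsingular, and the steady state depends smoothly on $B$.

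Multiplying (9) by $v_i$ and summing gives $\sum_iv_i\,\delta B_i=\sum_if_i\,\delta W_i$. In particular,

$$\sum_iB_iv_i=P\langle f\rangle_{\rm m}.\tag{11}$$

It follows that $\hat\pi$, like $\pi$, is a probability distribution.

### 3.4 A basic inequality

Put $s=\ln(T/T_{\min})$, where $T_{\min}$ is any lower bound on the temperatures. Let $\varphi(v)$ and $\psi(v,s)$ be smooth on the range of $v$, with $\psi_v<0$. Subscripts $v$ and $s$ denote partial derivatives. We claim that

$$\sum_iB_i\varphi(v_i)\ \ge\ \sum_iW_i\big[\varphi(v_i)+\psi_i\,(f_i-v_i)\big]-\sum_\ell J_\ell\int_{s_j}^{s_i}\frac{A^2}{|\psi_v|}\,ds,\tag{12}$$

where $\psi_i=\psi(v_i,s_i)$ and

$$A=\varphi'-\tfrac14\,(n_\ell\psi+\psi_s).$$

Along each link, $v$ is interpolated linearly in $g_\ell$.

To prove this, multiply (3) by $\varphi(v_i)$ and (10) by $\psi_i$, sum over nodes, and subtract. The result is (12) as an equality, with the last term replaced by $+\sum_\ell C_\ell$, where

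$$C_\ell=J_\ell\,\Delta\varphi-\Delta v\,\Delta(b_\ell\psi).$$

Here $\Delta$ is the value at $i$ minus the value at $j$.

If $J_\ell=0$, the two temperatures are equal, and $C_\ell\ge0$ because $\psi_v<0$. Otherwise, let $p=\Delta v/J_\ell$ be the constant slope $dv/dg$. Since $dg=4b\,ds$ and $db=nb\,ds$,

$$\frac{d(b\psi)}{dg}=\tfrac14(n\psi+\psi_s)+b\psi_vp.$$

Completing the square in $p$ now gives

$$C_\ell=J_\ell\int\big(Ap+b|\psi_v|p^2\big)\,dg\ \ge\ -J_\ell\int\frac{A^2}{|\psi_v|}\,ds,$$

which proves (12).

## 4 Limits on the offset

Three choices of $\varphi$ and $\psi$ give limits for

- arbitrary networks, in terms of their conductive dissipation;
- networks of which only the temperature range is known; and
- bodies whose parts exchange no radiation.

None of these limits depends on the number of nodes. For efficiencies in an interval $[\eta_-,\eta_+]$, we use the notation

$$w=\frac{\eta_+-\eta_-}{2},\qquad q=\frac{\langle\eta\rangle-\eta_-}{2w},\qquad h=\frac{\langle\eta\rangle_{\rm m}-\eta_-}{2w},$$

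so that $D=2w(q-h)$.

### 4.1 Arbitrary networks

*For every network,*

$$H\equiv\sum_i\pi_i\ln\frac{\pi_i}{\hat\pi_i}\ \le\ S\equiv\frac1P\sum_\ell J_\ell\int_{s_j}^{s_i}\Big(1-\frac{n_\ell}{4}\Big)^2ds.\tag{13}$$

*Consequently,*

$$d(q,h)\equiv q\ln\frac qh+(1-q)\ln\frac{1-q}{1-h}\le S,\qquad |D|\le w\sqrt{2S}.\tag{14}$$

Gray radiative links do not contribute to $S$. For a standard network,

$$S=\frac9{16}\,\Lambda,\qquad \Lambda=\frac1P\sum_{\rm conductors}J_\ell\ln\frac{T_i}{T_j}.\tag{15}$$

For the proof, take $f>0$, $\varphi=\ln v$ and $\psi=1/v$. Then $A^2/|\psi_v|=(1-n/4)^2$. The bracket in (12) is $\ln v+f/v-1$, which is at least $\ln f$. Jensen's inequality and (11) give

$$\ln\langle f\rangle_{\rm m}\ \ge\ \frac1P\sum_iB_i\ln v_i\ \ge\ \langle\ln f\rangle-S.$$

Letting a single $f_i$ grow without limit shows that $\hat\pi_i>0$ at every emitting node. We may therefore set $f_i=\pi_i/\hat\pi_i$ at those nodes, which gives (13). The log-sum inequality $d(q,h)\le H$ and Pinsker's inequality $d(q,h)\ge2(q-h)^2$ [15] give (14).

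### 4.2 Networks with a known temperature range

Suppose that $1\le n_\ell\le4$ for all links, and that all temperatures lie in $[T_{\min},\tau T_{\min}]$. Put

$$L=\ln\tau,\qquad y=e^{-5s/2},\qquad \mu=\tfrac15(8-3y).$$

We need three integrals over $0\le s\le L$:

$$\begin{aligned}
I_2&=\int y\,ds=\tfrac25\,(1-\tau^{-5/2}),\\
I_1&=\int\mu\,ds=\tfrac15\,(8L-3I_2),\\
I_0&=\int\frac{\mu^2}{y}\,ds=\tfrac{128}{125}\,(\tau^{5/2}-1)-\tfrac{48}{25}L+\tfrac9{25}I_2.
\end{aligned}$$

Each equals $L+O(L^2)$. Let $\eta_0=(\eta_++\eta_-)/2$ and $\sigma^2=\langle(\eta-\eta_0)^2\rangle$, so that $\sigma\le w$.

*Whatever the arrangement of links and sources,*

$$|D|\le\frac38\sqrt{I_0\Big(\sigma^2+\frac9{16}w^2I_2\Big)}+\frac9{32}\,wI_1,\tag{16}$$

*and also*

$$H\le\frac9{64}I_1,\qquad |D|\le\frac38\,w\sqrt{2I_1}.\tag{17}$$

For a narrow range, (16) becomes

$$|D|\le\tfrac38\,\sigma\sqrt L+O(wL).\tag{18}$$

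For a wide range, (17) is the better limit.

Both proofs use a consequence of energy conservation. Sum (3) over the nodes warmer than a level $s$. This shows that the heat crossing that level is at most the heat emitted by the remaining nodes. For any function $\gamma(s)\ge0$, therefore,

$$\sum_\ell J_\ell\int_{s_j}^{s_i}\gamma\,ds\le\sum_iW_i\int_{s_i}^L\gamma\,ds.\tag{19}$$

To prove (16), take $f=\eta-\eta_0$, so that $|f|\le w$ and $|v|\le w$. For a parameter $\kappa>0$, choose

$$\varphi=v,\qquad \psi=\mu-\kappa yv.$$

This $\psi$ satisfies $\psi_s=4-\tfrac52\psi$, so $A=\tfrac14(\tfrac52-n)\psi$. Since $|\tfrac52-n|\le\tfrac32$,

$$\frac{A^2}{|\psi_v|}\le\gamma(s)\equiv\frac{9\,(\mu+\kappa yw)^2}{64\,\kappa y}.$$

For a fixed value of $f$, put $G(s)=\psi(f,s)-1$. The bracket in (12) equals

$$f+G\,(f-v)+\kappa y\,(f-v)^2\ \ge\ f-X(s),\qquad X=\frac{G^2}{4\kappa y}.$$

We have $X(0)=\kappa f^2/4$ and $G'=\tfrac32-\tfrac52G$. Hence

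$$X'=\frac{3G-\frac52G^2}{4\kappa y}\le\frac{9(1+G)^2}{64\,\kappa y}\le\gamma.$$

The first inequality here is equivalent to $49G^2-30G+9\ge0$, which holds for all $G$. Thus $X(s_i)\le\kappa f_i^2/4+\int_0^{s_i}\gamma\,ds$. Combining this with (11), (12) and (19) yields

$$D\le\frac{\kappa\sigma^2}{4}+\int_0^L\gamma\,ds=\frac\kappa4\Big(\sigma^2+\frac9{16}w^2I_2\Big)+\frac{9I_0}{64\kappa}+\frac9{32}wI_1.$$

Minimizing over $\kappa$, and repeating the argument for $-f$, proves (16).

To prove (17), take $f>0$, $\varphi=\ln v$ and $\psi=\mu/v$. Since $\mu'=4-\tfrac52\mu$, we now have $A^2/|\psi_v|\le9\mu/64$. The bracket in (12), minimized over $v$, is $\ln f-(\mu-1-\ln\mu)$. The subtracted quantity vanishes at $s=0$, and its derivative obeys

$$\Big(1-\frac1\mu\Big)\Big(4-\frac52\mu\Big)=\frac{9\mu}{64}-\frac{(13\mu-16)^2}{64\mu}\le\frac{9\mu}{64}.$$

Applying (19) with $\gamma=9\mu/64$ gives $\ln\langle f\rangle_{\rm m}\ge\langle\ln f\rangle-9I_1/64$. The proof ends as in Sect. 4.1.

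### 4.3 Bodies without radiative exchange

Now let every link be a constant conductance. This describes a convex body whose interior transfers heat by conduction alone.

*At any temperatures,*

$$q^4\le h\le1-(1-q)^4,\qquad |D|\le6\cdot4^{-4/3}\,w.\tag{20}$$

*If all powers are multiplied by $\lambda\ge1$, then*

$$q(\lambda)^{-3}-1\le\lambda^3\big[q(1)^{-3}-1\big],\tag{21}$$

*and the same holds with $1-q$ in place of $q$.*

A convex Lambertian emitter has $|\eta_i|\le2/3$, so its offset never exceeds $4^{-1/3}P/c$.

For the proof, take $0<f\le1$, $\varphi=v^{1/4}$ and $\psi=v^{-3/4}$. Then $A=0$, and the bracket in (12) is $fv^{-3/4}\ge f$. Jensen's inequality gives $\langle f\rangle_{\rm m}^{1/4}\ge\langle f\rangle$, which extends by continuity to $0\le f\le1$.

The choices $f=(\eta-\eta_-)/2w$ and $f=(\eta_+-\eta)/2w$ give the two limits on $h$. The limit on $D$ follows because the maximum of $q-q^4$ is $3\cdot4^{-4/3}$. Finally, $dq/d\ln\lambda=h-q\ge q^4-q$ implies

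$$\frac{d}{d\ln\lambda}\,(q^{-3}-1)\le3\,(q^{-3}-1),$$

which integrates to (21).

## 5 Designs that attain the limits

All the examples in this section are standard networks. A network can be specified by its temperatures and heat flows, provided that heat is conserved and runs from warm to cold. The coefficients are then read off from (3).

### 5.1 A cascade

*For any $q,h\in(0,1)$ there are standard networks for which $(q,h,S)$ is arbitrarily close to $(q,h,d(q,h))$.*

The first inequality in (14) is therefore optimal at every point, and the constant $9/16$ cannot be reduced. It also follows that any pair of mean and marginal efficiencies can be approached when nothing is known about the temperatures.

Take $\delta B=B$ in (9), so that $\hat\pi_i=\pi_ie_i$ and $H=-\sum_i\pi_i\ln e_i$. We call $b(T_i)e_i-b(T_j)e_j$ the marginal flow of a link. The network consists of stages of one or two nodes. Stage $k$ has temperatures of order $\epsilon^k$, and it feeds later stages through radiative links.

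As $\epsilon\to0$, a radiative link that carries $\Phi$ out of node $i$ has marginal flow $\Phi e_i$. We call it a stream $(\Phi,e_i)$. In this limit (9) becomes block triangular, with nonsingular diagonal blocks. Its solution is thus continuous at $\epsilon=0$, and we may calculate there.

We first build a splitter for a stream $(\Phi,e)$. One node divides the stream into equal halves, which then pass through $N$ two-node stages. In each stage a conductor transfers the heat $J=x\Phi/2N$ from the first half to the second, where $x$ is small.

We arrange that the marginal flow of each conductor is $\tfrac58eJ$. After $k$ stages, with $t=kx/N$, the two streams are then

$$\Phi_{1,2}=\frac{1\mp t}{2}\,\Phi,\qquad e_{1,2}=e\,\frac{1\mp5t/8}{1\mp t}.$$

A conductor with temperature ratio $\rho$ has marginal flow $J(\rho e_1-e_2)/[4(\rho-1)]$. The required value is obtained exactly by choosing

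$$\rho=\frac{5e-2e_2}{5e-2e_1}=1+\frac t2+O(t^2).$$

With this choice the streams above solve (9). The splitter contributes

$$\sum J\ln\rho=\frac{\Phi x^2}{8}\,\big[1+O(x+1/N)\big]$$

to $P\Lambda$. It raises the sum of $-\Phi\ln e$ over the streams by

$$-\Phi_1\ln\frac{e_1}{e}-\Phi_2\ln\frac{e_2}{e}=\frac{9\,\Phi x^2}{128}\,\big[1+O(x)\big].$$

The ratio of these two quantities tends to $9/16$. Any tree of splitters fed by one source, whose stream is $(P,1)$, therefore has

$$S=H\,\big[1+O(x+1/N)\big].$$

Suppose that $h>q$, and put $e_+=h/q$ and $e_-=(1-h)/(1-q)$. The case $h<q$ is symmetric, and $h=q$ requires no conductors. Split every stream with $e_-<e<e_+$, for at most $M$ generations. Then emit each final stream to space, with efficiency $\eta_+$ if $e\ge e_+$ and $\eta_-$ otherwise.

Splitting preserves the heat-weighted mean of $e$, so $e$ is a bounded martingale. For fixed $x$, its steps inside the interval are bounded away from zero. The share of heat still inside the interval therefore vanishes as $M\to\infty$. The remaining heat ends within $O(x)$ of $e_+$ or $e_-$.

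The mean of $e$ is 1, and $qe_++(1-q)e_-=1$. Hence, as $x\to0$ and $N\to\infty$, the mean and marginal shares emitted with efficiency $\eta_+$ tend to $q$ and $h$. Both $H$ and $S$ tend to

$$-q\ln e_+-(1-q)\ln e_-=d(q,h).$$

### 5.2 A zigzag of conductive and radiative links

*The square root and the coefficient $3/8$ in (18) are optimal.*

Take cold nodes $0,\dots,N$ at $T=1$, and non-emitting hot nodes $0,\dots,N-1$ at $T=\tau$. Hot node $k$ receives $2J_k$. It sends $J_k$ to cold node $k$ by conduction, and $J_k$ to cold node $k+1$ by radiation. Thus $W_k=J_k+J_{k-1}$, with $J_{-1}=J_N=0$.

We prescribe $v_k$ on the cold nodes and use (10) to find $f$. Put $\delta_k=v_{k+1}-v_k$ and

$$\alpha=\frac1{4(\tau-1)},\qquad\beta=\frac1{\tau^4-1},\qquad\theta=\frac{\tau^4\beta}{\tau\alpha+\tau^4\beta}.$$

At hot node $k$, (10) gives $v=v_k+\theta\delta_k$. At cold node $k$ it gives

$$W_k(f_k-v_k)=-\alpha\theta J_k\delta_k+\beta(1-\theta)J_{k-1}\delta_{k-1}.\tag{22}$$

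For small $L$,

$$\theta=\tfrac12+O(L),\qquad\alpha\theta=\frac{1+L/4}{8L}+O(L),\qquad\beta(1-\theta)=\frac{1-11L/4}{8L}+O(L).$$

Summing (22) and using (11), we find

$$P\big(\langle f\rangle_{\rm m}-\langle f\rangle\big)=\big[2\theta-1+\alpha\theta-\beta(1-\theta)\big]\sum_kJ_k\delta_k=\big[\tfrac38+O(L)\big]\sum_kJ_k\delta_k.\tag{23}$$

Now take points $x_k$ with spacing $\sqrt L$ on $[-z-1,z+1]$. Set $J_k=e^{-8x_k^2}$ and $v_k=V(x_k)$. Here $V$ is smooth and odd, with $V'=1$ on $[-z,z]$ and $V'=0$ near the ends. We also require $0\le V'\le1$, and $V''$ bounded independently of $z$.

As $L\to0$ at fixed $z$, (22) shows that $f$ converges uniformly to the bounded odd function $V+xV'-V''/16$. This function equals $2x$ on $[-z,z]$. The emitted heat tends to a truncated Gaussian distribution, whose variance approaches $1/16$ as $z\to\infty$.

Letting $L\to0$ and then $z\to\infty$, we obtain $\langle f^2\rangle\to1/4$. Since $P=2\sum_kJ_k$, (23) gives

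$$\frac{\langle f\rangle_{\rm m}-\langle f\rangle}{\sqrt L}\to\frac3{16}.$$

Taking $\eta$ to be a small multiple of $f$, with $\eta_0=0$, we conclude that $|D|/(\sigma\sqrt L)\to3/8$. The ratio $w/\sigma$ stays bounded as $L\to0$, so the remainder in (18) is negligible in this example.

### 5.3 A tapered fin

*The limits (20) and (21) are optimal.*

Take a chain of $N+1$ nodes, heated at node 1, and write $T_k=\epsilon^kt_k$. Join nodes $k$ and $k+1$ by the conductance $\epsilon^{-k}$. For $k\le N$, give node $k$ the efficiency $\eta_-$ and $E_k=(a/N)\epsilon^{-4k}$, where $a>0$. Give the last node the efficiency $\eta_+$ and $E_{N+1}=\epsilon^{-4(N+1)}$.

At $\epsilon=0$ the balance equations read

$$t_{k-1}=t_k+\frac aN\,t_k^4,\qquad t_0=P,\qquad t_{N+1}^4=t_N=qP.$$

Their Jacobian is triangular and nonsingular, so the solution and its derivative with respect to $P$ converge as $\epsilon\to0$. The recursion is the implicit Euler scheme for $dt/dx=-at^4$ on $[0,1]$. As $N\to\infty$ it gives

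$$q^{-3}-1=3aP^3,\qquad h=\frac{d(qP)}{dP}=q^4.$$

This is equality in (21) and in the lower limit on $h$, and $a$ can be chosen to give any $q\in(0,1)$. Exchanging $\eta_+$ and $\eta_-$ gives the upper limit.

## 6 The Pioneer 10 compartment

As in [3], we treat the compartment as a separate body heated by its electronics, with the louvers closed. We use the following inputs.

- The internal dissipation listed in Table I of [8] totals 77 W at 40 AU and 59 W at 70 AU.
- We adopt the temperature ranges shown in Fig. 1 of [8] for 40 AU. The interior lies between $-16\,^\circ$C and $+10\,^\circ$C, and the exterior reaches down to $-155\,^\circ$C.
- The launch and propellant masses in [3] give a spacecraft mass $m>230$ kg.
- We assume $1\le n_\ell\le4$, and efficiencies between 0 (radial emission) and $2/3$ (a rear-facing Lambertian surface), so that $w=1/3$. Without the assumption on the efficiencies, the limits below must be tripled.

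In the first case we describe the walls by constant effective emissivities, as in [3]. Only interior nodes then enter, and $\tau=1.1011$. This gives $I_0=0.1247$, $I_1=0.1027$ and $I_2=0.0856$, and we apply (16) with $\sigma\le w$.

In the second case we include the blankets in the network and allow any mixture of conduction and radiation through them. Then $\tau=2.397$ and $I_1=1.186$, and we apply (17).

A two-node body shows that the second limit is nearly attained. Let the heated node emit with efficiency $\eta_+$ and conduct to a skin that is colder by the factor $\tau$ and emits with efficiency $\eta_-$. Equation (9) at the skin gives $e_1/e_2=r\equiv4-3/\tau$. Hence $h=qr/(qr+1-q)$, and the maximum of $h-q$ over $q$ is $(\sqrt r-1)/(\sqrt r+1)$.

**Table 1.** Offset due to the Pioneer 10 compartment at 40 AU, for $P=77$ W and $m=230$ kg.

| Case | $\lvert D\rvert/w$ | $\lvert F_0\rvert/m$ ($10^{-10}$ m/s²) | Share of $a_P$ |
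|---|---|---|---|
| Effective emissivities, upper limit | 0.165 | 0.62 | 7% |
| Arbitrary blankets, upper limit | 0.578 | 2.2 | 25% |
| Conducting blanket, two-node example | 0.495 | 1.8 | 21% |

The first row requires no knowledge of the interior layout. The last two rows bracket the worst case when only the temperature range of the blankets is known. They show that the heat transfer law of the blankets matters in any search for a residual constant force.

Equation (8) extends these limits to finite changes of power. Suppose that the dissipation falls from 77 W to 59 W in fixed proportions, with $\tau\le1.1011$ throughout. In the first case the overall efficiency then changes by less than

$$0.055\,\ln(77/59)<0.015.$$

A linear law calibrated at 77 W is therefore in error by less than 0.9 W in $cF$, for every interior design. For scale, the RMS residual found in [8] for one model of the whole spacecraft is 0.78 W.

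## 7 Implications for other missions

The limits can be applied before a thermal model exists, which is the situation in which a Doppler fit of (2) is most useful. Reference [3] set a goal of $2\times10^{-10}$ m/s² for New Horizons, whose thermal acceleration has since been estimated in [16].

Consider a 465 kg vehicle whose compartment dissipates 240 W, roughly the scale of that mission. Assume walls of constant effective emissivity, $|\eta_i|\le2/3$, $1\le n_\ell\le4$, and an interior temperature ratio of at most 1.1. Then (16) keeps the offset of the compartment below $1.9\times10^{-10}$ m/s². A bound on the temperature spread thus suffices to meet the goal for this error source. Section 5.2 shows that the worst case improves only as the square root of that spread.

Active louvers can be included in (13) if they change only the emissivity of their own node. Let $r_i=\tfrac14\,d\ln W_i/d\ln T_i>0$. Then $W_i$ becomes $r_iW_i$ in (9) and (10). The bracket in the proof of Sect. 4.1 becomes

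$$\ln v+r\,(f/v-1)\ \ge\ \ln f-(r-1-\ln r).$$

Hence (13) and (14) hold with $\langle r-1-\ln r\rangle$ added to $S$.

## 8 Conclusions

The linear relation between telemetered heat and recoil force omits a constant term. We have bounded this term for whole classes of thermal networks, where earlier assessments concerned individual designs. The relative-entropy limit in (14) and the fourth-power law (20) are optimal throughout their ranges. The temperature limit (16) is optimal to leading order for a narrow range.

The numbers for Pioneer 10 depend on the assumptions of Sect. 6 and involve no new analysis of flight data. They cover the compartment only. The same inequalities apply to the radioisotope generators, given their temperature range and local efficiencies, but we have not evaluated that case. Nor do we bound the aging of surfaces, or the second-order terms in (6) when the sources change in unequal proportions.

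Our results are consistent with a thermal origin of the anomaly. They indicate that a Doppler fit of (2) should allow for a constant thermal term, limited by (14), (16) or (17), before any constant residual is attributed to another cause.
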